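\documentclass[10pt]{amsart}
\usepackage{hyperref}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\orb}{\mathrm{orb}}

\begin{document}

\title[Secular Instability in Self-Gravitating Fluids]{Secular Instability of
Rings and of Rapidly Rotating Figures in Self-Gravitating Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

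\begin{abstract}
Necessary conditions for the secular stability of a uniformly rotating
self-gravitating liquid or barotropic gas are obtained. They do not depend on the
equation of state. It is shown that a stable axisymmetric figure is homeomorphic
to a ball, so that all rings are unstable, and that its ratio of kinetic to
gravitational energy is less than $2/13$. A stable figure of any shape is shown to
have at most two components.
\end{abstract}

\maketitle

\section{Introduction}

A figure of equilibrium is a mass of fluid which rotates rigidly under its own
attraction. Since internal friction dissipates energy and conserves angular
momentum, the figures that can be expected to persist are those which locally
minimize the first quantity for a given value of the second. This property is
called \emph{secular stability}, and deciding which figures have it has been a
central problem of the theory since Poincar\'e's memoir \cite{Poincare}.

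For homogeneous ellipsoids the answer is classical (see \cite{Chandra}). If $T$
and $W$ are the kinetic and gravitational energies, the Maclaurin spheroids lose
secular stability at $T/|W|\approx 0.1375$. Approximate computations for
compressible stars \cite{OsBo} gave nearly the same number for very different
density profiles, and $T/|W|\lesssim 0.14$ became a standard rule of
astrophysics, later carried over to galaxies \cite{OsPe}. The rule can be derived
if the level surfaces of the density are assumed to be similar ellipsoids
\cite{LRS}, which for a rotating gas is only an approximation. There are also
figures with the shape of a ring. Thin homogeneous rings were studied in
\cite{Poincare} and by Dyson \cite{Dyson}, who found them unstable by means of
series expansions. Thick rings are known through numerical work, for instance
\cite{Wong,AKM}.

The rigorous theory for gases has mainly produced existence theorems and
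sufficient conditions for stability. Axisymmetric solutions were obtained
variationally in \cite{AuBe}, and stability under axisymmetric perturbations is
treated in \cite{LuSm,LiWa}. McCann \cite{McCann} formulated secular stability
without any symmetry assumption and constructed stable binary stars, and Chen
\cite{Chen1} constructed stable star-planet systems. Whether McCann's solutions
have exactly two components is listed as an open question in \cite{Chen2}.

In Geometric Mechanics, the energy of a relative equilibrium at fixed momentum is
analysed with the reduced Energy-Momentum Method of Simo, Lewis and Marsden
\cite{SiLeMar}, which Rodr\'{\i}guez-Olmos \cite{RO} extended to configurations
with continuous isotropy. There the second variation is the Hessian of the
augmented potential plus a correction term of low rank. It splits into a rigid
and an internal block, and further along the isotypic components of the residual
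symmetry. This has been used to prove stability of symmetric Riemann ellipsoids
\cite{ROSD}, for which every entry of every block can be computed.

To our knowledge, it has remained unproved that the value of $T/|W|$ for stable
axisymmetric figures obeys a bound near $0.14$ for all equations of state, and
that no ring can be stable. The difficulty is that the figures themselves are not
known. We settle both questions by using the block structure of
\cite{SiLeMar,RO} to obtain necessary conditions. On affine deformations, two
different blocks contain the same unknown integral with opposite signs, and it can
be eliminated. For an axisymmetric figure this gives
$$\frac{T}{|W|}\leq\frac{2(1-q)}{13-10q}<\frac{2}{13}=0.1538\ldots,$$
where $q$ is the ratio of the second moments of the density along the axis and
along an equatorial direction. Equality holds in the first inequality at the point
where the Jacobi ellipsoids bifurcate. We then show that every ring rotates too
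fast to satisfy it.

Section 2 fixes the notions of figure and of stability. Section 3 computes the
second variation on affine deformations and splits it into blocks. The resulting
inequality, which holds for figures of any shape, is Theorem \ref{main} in Section
4, and Section 5 checks it against the Maclaurin spheroids. In Section 6 we prove
that a stable figure has at most two components (Theorem \ref{components}), which
answers the question of \cite{Chen2}, and that a stable axisymmetric figure is a
ball (Theorem \ref{ball}). Section 7 discusses the scope of these results and
their relation to earlier methods.

\section{Figures of equilibrium and the amended potential}

We take the gravitational constant equal to one. A \emph{density} is a bounded,
compactly supported function $\rho\geq0$ on $\R^3$ with a fixed total mass $M>0$.
Its potential and gravitational energy are
$$\Phi(x)=\int\frac{\rho(y)}{|x-y|}\,dy,\qquad W(\rho)=-\frac12\int\rho\,\Phi ,$$
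and $\Phi$ is of class $C^1$. The potential energy is
$V(\rho)=\int A(\rho)+W(\rho)$. The fluid is of one of two kinds.
\begin{itemize}
\item For a \emph{gas}, $A$ is any strictly convex $C^1$ function on $[0,\infty)$
with $A(0)=A'(0)=0$ and $A'$ unbounded. We put $f=(A')^{-1}$.
\item For a \emph{liquid}, $A=0$ and densities take only the values $0$ and
$\rho_0$. We put $f\equiv\rho_0$.
\end{itemize}
We write $x^\perp=(x_1,x_2)$ and $r=|x^\perp|$, and call $e_3$ the vertical
direction.

\begin{defn}\label{figure}
A density $\rho$ with centre of mass at the origin is a figure of equilibrium with
angular velocity $\omega>0$ if there is a continuous function $u\geq0$ on $\R^3$
such that, with $D=\{u>0\}$,
\begin{itemize}
\item[(i)] $\rho=f(u)$ on $D$ and $\rho=0$ elsewhere, and
\item[(ii)] $u-\Psi$ is constant on each component of $D$, where
$\Psi=\Phi+\frac12\omega^2r^2$.
\end{itemize}
For a liquid we also require that $D$ have finitely many components, with disjoint
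closures.
\end{defn}

The pressure is $p=\int_0^uf$, and it satisfies $\nabla p=\rho\nabla\Psi$ in $D$.
The last requirement holds when $D$ has $C^1$ boundary. For a gas the components
may touch, and there may be infinitely many. The following fact goes back to
Lichtenstein \cite{Lich}. We include the usual reflection argument so as to have
it in this generality.

\begin{lemma}\label{symmetry}
For every figure of equilibrium $u$ is even in $x_3$, and
$$D=\{x\,:\,x^\perp\in D_0,\ |x_3|<H(x^\perp)\}$$
for an open set $D_0\subset\R^2$ and a positive continuous function $H$ on $D_0$.
\end{lemma}

\begin{proof}
Let $x^h$ be the reflection of $x$ in the plane $x_3=h$. Call $h$ good if
$\varrho_h(y)=\rho(y^h)-\rho(y)\geq0$ for almost every $y$ with $y_3>h$. The good
values form a closed set containing all large $h$. Since
$Mh=\int_{y_3>h}(y_3-h)\varrho_h$, they are nonnegative, and $\varrho_h\neq0$ when
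$h>0$. We have
\begin{align*}
\Phi(x^h)-\Phi(x)&=\int_{y_3>h}\Big(\frac1{|x-y|}-\frac1{|x-y^h|}\Big)
\varrho_h(y)\,dy &&\text{if }x_3>h,\\
\partial_3\Phi(x)&=-\int_{y_3>h}\frac{y_3-h}{|x-y|^3}\,\varrho_h(y)\,dy
&&\text{if }x_3=h .
\end{align*}
Hence the continuous function
$\Delta(x^\perp,a,b)=\int_0^1\partial_3\Phi(x^\perp,a+s(b-a))\,ds$ is negative
whenever $(a+b)/2$ is good and positive.

Suppose that $x\in D$, $x_3>h$, and $\Delta(x^\perp,a,x_3)<0$ for all
$a\in[2h-x_3,x_3]$. As we descend from $x$ to $x^h$, condition (ii) gives
$u>u(x)$ for as long as we remain in $D$. By continuity we cannot leave $D$, so
\begin{equation}\label{descend}
u(x^h)>u(x).
\end{equation}
Let $h_0\geq0$ be the least number such that all $h\geq h_0$ are good. If $h_0>0$,
then by compactness of $\overline D$ the hypothesis on $\Delta$ also holds for $h$
slightly below $h_0$. These values are then good by \eqref{descend}, a
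contradiction. So $h_0=0$, and \eqref{descend} holds whenever $x\in D$ and
$x_3>h>0$. The same is true for the mirror image of the figure, which gives the
symmetry of $u$ and the form of $D$. Finally, on each component $H$ is the positive
root of an equation $\Psi(x^\perp,H)=\text{const}$. It is continuous because
$\partial_3\Psi<0$ for $x_3>0$.
\end{proof}

The locked inertia tensor $\II(\rho)$ for the action of $\mathrm{SO}(3)$ is the
ordinary inertia tensor about the centre of mass. Minimizing the energy over all
velocity fields with angular momentum $\mu$ gives the amended potential
$$V_\mu(\rho)=V(\rho)+\tfrac12\,\mu\cdot\II(\rho)^{-1}\mu .$$
Put $I(\rho)=e_3\cdot\II(\rho)e_3$. By Lemma \ref{symmetry}, $e_3$ is a principal
axis of any figure of equilibrium. Its angular momentum is therefore $\mu=Je_3$
with $J=\omega I$, and its kinetic energy is $T=\frac12\omega^2I$.

Following \cite{McCann}, we use the Wasserstein $L^\infty$ distance: two densities
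are close if the mass of one can be transported to the other with all displacements
small.

\begin{defn}\label{stable}
A figure of equilibrium with angular momentum $\mu$ is (secularly) stable if it is
a local minimum of $V_\mu$ for this distance. The minimum is not required to be
strict.
\end{defn}

\begin{lemma}\label{scalar}
A figure of equilibrium is stable if and only if it is a local minimum of
$$V_J(\rho)=V(\rho)+\frac{J^2}{2I(\rho)} .$$
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $V_J\leq V_\mu$, with equality at the figure.
This proves one implication. For the other, let $\tilde\rho$ be close to the
figure and let $\II$ be its inertia tensor. The vector $n=\II e_3/|\II e_3|$ is
close to $e_3$, and
$$n\cdot\II^{-1}n=\frac{e_3\cdot\II e_3}{|\II e_3|^2}\leq\frac1{I(\tilde\rho)} .$$
If $R$ is a small rotation taking $n$ to $e_3$, the rotated density satisfies
$V_\mu(R\tilde\rho)\leq V_J(\tilde\rho)$.
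\end{proof}

We quote the existence result to which Theorem \ref{components} will be applied.
It is not used elsewhere.

\begin{thm}[\cite{McCann}]\label{mccann}
Let the pressure law $P(s)$ be continuous and strictly increasing, with
$P(s)s^{-4/3}$ tending to $0$ as $s\to0$ and to $\infty$ as $s\to\infty$, and let
$A(s)=s\int_0^sP(t)t^{-2}\,dt$. Given two positive masses and $J$ large enough,
there is a stable figure of equilibrium supported in two disjoint closed balls
which carry these masses.
\end{thm}

\section{A splitting of the affine variations}

Fix a figure of equilibrium $\rho$. Let $\sI$ be the matrix with entries
$\int\rho\,x_ix_j$. By Lemma \ref{symmetry} we can choose the horizontal axes so
that $\sI=\mathrm{diag}(I_1,I_2,I_3)$, and then $I=I_1+I_2$. Let
$\sP=\mathrm{diag}(1,1,0)$.

\medskip
\paragraph{\bf Notation:} For a function $\varphi$ of a unit vector $n$ we write
\begin{equation}\label{bracket}
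\langle\varphi\rangle=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,
\varphi\Big(\frac{x-y}{|x-y|}\Big)\,dx\,dy ,
\end{equation}
so that $\langle1\rangle=|W|$. We denote by $\sw$ the matrix with entries
$\langle n_in_j\rangle$, and put
$$\Pi=\langle n_3^2\rangle>0,\qquad v_i=\langle n_i^2n_3^2\rangle\quad(i=1,2).$$

The group $\mathrm{SL}(3)$ acts on densities by $g\rho=\rho\circ g^{-1}$. This
action preserves $\int A(\rho)$, and
\begin{equation}\label{orbit}
W(g\rho)=-\langle|gn|^{-1}\rangle,\qquad I(g\rho)=\tr(\sP g\sI g^t).
\end{equation}
Thus $V_J(g\rho)$ is a smooth function of $g$, whose derivatives do not involve the
equation of state.

\begin{lemma}\label{hessian}
If $\rho$ is stable, then
\begin{equation}\label{virial}
\sw=\Pi\,\mathbf 1+\omega^2\sP\sI,\qquad |W|=3\Pi+2T,
\end{equation}
and the quadratic form
\begin{equation}\label{form}
\HH(B)=\Pi\tr(BB^t+B^2)-3\langle(n\cdot Bn)^2\rangle
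+\omega^2\tr\big((B\sP-\sP B)\sI B^t\big)+\corr(B)
\end{equation}
is nonnegative on $\mathfrak{sl}(3)$. Here the correction term is
$\corr(B)=4\omega^2(\tr\sP B\sI)^2/I$.
\end{lemma}

\begin{proof}
Put $g=e^{sB}$ in \eqref{orbit} and differentiate at $s=0$. This gives
\begin{align*}
W'&=\tr(B\sw), & W''&=\tr(B\sw B^t)+\tr(B^2\sw)-3\langle(n\cdot Bn)^2\rangle,\\
I'&=2\tr(\sP B\sI), & I''&=2\tr(\sP B\sI B^t)+2\tr(\sP B^2\sI).
\end{align*}
The first derivative of $V_J$ is $W'-\frac12\omega^2I'$. It vanishes for all
traceless $B$, so $\sw-\omega^2\sP\sI$ is a scalar matrix. Its last diagonal entry
is $\Pi$, and taking traces completes \eqref{virial}. The second derivative is
$W''-\frac12\omega^2I''+\omega^2I'^2/I$, which becomes \eqref{form} on substituting
for $\sw$.
\end{proof}

Equations \eqref{virial} are the classical virial relations. Let $E_{ij}$ be the
elementary matrices. For $i=1,2$ we split the plane spanned by $E_{i3}$ and
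$E_{3i}$ along
$$B_i^{\mathrm{rig}}=E_{i3}-E_{3i},\qquad
B_i^{\mathrm{int}}=I_iE_{i3}-I_3E_{3i}.$$
The first matrix tilts the figure rigidly. The second generates deformations which
preserve the whole inertia tensor, because $B_i^{\mathrm{int}}\sI$ is
skew-symmetric. These are rigid and internal variations in the sense of
\cite{SiLeMar,RO}.

\begin{prop}\label{blocks}
The matrices $B_i^{\mathrm{rig}}$ and $B_i^{\mathrm{int}}$ are orthogonal for
$\HH$. If $\rho$ is stable then, for $i=1,2$,
\begin{equation}\label{odd}
I_i>I_3\qquad\text{and}\qquad 3v_i\leq\Pi-\omega^2\frac{I_iI_3}{I_i-I_3}.
\end{equation}
\end{prop}

\begin{proof}
The correction term vanishes on this plane, and \eqref{form} gives
$$\HH(aE_{i3}+bE_{3i})=(\Pi-3v_i)(a+b)^2+\omega^2(b^2I_i-a^2I_3).$$
Orthogonality follows by polarization, and
\begin{align*}
\HH(B_i^{\mathrm{rig}})&=\omega^2(I_i-I_3),\\
\HH(B_i^{\mathrm{int}})&=(I_i-I_3)\big[(\Pi-3v_i)(I_i-I_3)-\omega^2I_iI_3\big].
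\end{align*}
Stability thus requires $I_i\geq I_3$. If $I_i=I_3$, the form equals
$(a+b)[(\Pi-3v_i)(a+b)+\omega^2I_3(b-a)]$, which changes sign near $(a,b)=(1,-1)$.
Hence $I_i>I_3$, and the second inequality is $\HH(B_i^{\mathrm{int}})\geq0$.
\end{proof}

\section{Stability of rapidly rotating figures}

We measure the departure of a stable figure from axisymmetry, and its thickness, by
$$\varepsilon=\frac{I_1-I_2}{I_1+I_2},\qquad
\chi=\frac1I\sum_{i=1}^2\frac{I_iI_3}{I_i-I_3}>0 .$$

\begin{thm}\label{main}
Every stable figure of equilibrium satisfies
\begin{equation}\label{general}
(13-12\varepsilon^2+3\chi)\,T\leq2|W| .
\end{equation}
If $I_1=I_2$, and in particular if the figure is axisymmetric, then $q=I_3/I_1$
lies in $(0,1)$ and
\begin{equation}\label{axi}
\frac T\Pi\leq\frac{2-2q}{3-2q},\qquad
\frac T{|W|}\leq\frac{2(1-q)}{13-10q}<\frac2{13}.
\end{equation}
\end{thm}

\begin{proof}
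Consider the two deformations into a bar, $B_+=E_{11}-E_{22}$ and
$B_\times=E_{12}+E_{21}$. They commute with $\sP$, so \eqref{form} gives
\begin{align*}
\HH(B_+)&=4\Pi-3\langle(n_1^2-n_2^2)^2\rangle+8T\varepsilon^2,\\
\HH(B_\times)&=4\Pi-3\langle4n_1^2n_2^2\rangle .
\end{align*}
Since $|n|=1$, the sum of the two brackets is, by \eqref{virial},
$$\langle(n_1^2+n_2^2)(1-n_3^2)\rangle=2\Pi+2T-v_1-v_2 .$$
Therefore
\begin{equation}\label{bar}
0\leq\HH(B_+)+\HH(B_\times)=2\Pi-6T+8T\varepsilon^2+3(v_1+v_2).
\end{equation}
This is a lower bound for $v_1+v_2$. The internal blocks provide an upper bound,
since \eqref{odd} yields $3(v_1+v_2)\leq2\Pi-2T\chi$. Eliminating $v_1+v_2$,
$$(3-4\varepsilon^2+\chi)\,T\leq2\Pi .$$
As $3\Pi=|W|-2T$, this is \eqref{general}. If $I_1=I_2$ then $\varepsilon=0$ and
$\chi=q/(1-q)$, and we obtain \eqref{axi}.
\end{proof}

\begin{rem}
For an axisymmetric figure the isotropy group $\mathrm{SO}(2)$ acts on
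$\mathfrak{sl}(3)$ with isotypic components of weights $0$, $1$ and $2$. The
correction term is supported on the first. Proposition \ref{blocks} describes the
second, and $B_+,B_\times$ span the third. Without symmetry, \eqref{general} says
that a stable figure with $T/|W|\geq2/13$ is necessarily elongated, with
$12\varepsilon^2>13-2|W|/T$.
\end{rem}

\section{An example: The Maclaurin spheroids}

For the Maclaurin spheroid of eccentricity $e$ one has $q=1-e^2$ and (see
\cite{Chandra,LRS})
$$\frac T{|W|}=\frac3{2e^2}\Big(1-\frac{e\sqrt{1-e^2}}{\arcsin e}\Big)-1 .$$
Condition \eqref{axi} reads $T/|W|\leq2e^2/(3+10e^2)$, which is equivalent to
\begin{equation}\label{jacobi}
(3+8e^2-8e^4)\arcsin e\leq(3+10e^2)\,e\sqrt{1-e^2}.
\end{equation}
The corresponding equation is the classical one for the bifurcation of the Jacobi
ellipsoids. Its root is $e\approx0.8127$, where $T/|W|\approx0.1375$. So Theorem
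\ref{main} recovers the exact limit of secular stability for this family.

No loss occurs because $B_i^{\mathrm{int}}$ maps a spheroid to itself, which makes
\eqref{odd} an equality. The theorem shows that the classical relation between
$T/|W|$ and $q$ at the bifurcation point persists, as an inequality, for every
stable axisymmetric figure of every fluid.

\section{Disconnected figures and rings}

We now turn to the topology of $D$. Suppose that $D$ is the union of $k\geq2$
disjoint nonempty open sets $D_i$. Let $\rho_i$ be the restriction of $\rho$ to
$D_i$, with mass $m_i$ and centre of mass $c_i$. The vectors $c_i$ are horizontal
by Lemma \ref{symmetry}, and
$$I_\orb:=\sum m_i|c_i|^2<I .$$
For $a\in(\R^3)^k$ put $\rho^a=\sum\rho_i(\cdot-a_i)$. The translated pieces may
overlap, which raises the internal energy. The next lemma shows that this effect
can be ignored.

\begin{lemma}\label{touching}
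If $\rho$ is stable, the function
$$\mathcal V(a,R)=W(\rho^a)+\frac{J^2}{2I(R\rho^a)},\qquad R\in\mathrm{SO}(3),$$
is of class $C^2$ and has a critical point with nonnegative Hessian at
$(0,\mathbf 1)$. Moreover, for $i\neq j$ the mutual energy
$$W_{ij}(b)=-\iint\frac{\rho_i(x)\rho_j(y)}{|x-y+b|}\,dx\,dy$$
has a traceless Hessian at $b=0$.
\end{lemma}

\begin{proof}
In terms of Fourier transforms,
$$W_{ij}(b)=-\frac1{2\pi^2}\int|\xi|^{-2}\hat\rho_i(\xi)
\overline{\hat\rho_j(\xi)}\,e^{-\mathrm i\,\xi\cdot b}\,d\xi .$$
Hence $W_{ij}$ is $C^2$, and it depends continuously in the $C^2$ norm on
$\rho_i,\rho_j\in L^1\cap L^2$. Its Laplacian at $0$ is $4\pi\int\rho_i\rho_j=0$.

For a liquid the pieces remain disjoint for small $a$, so $\mathcal V$ has a local
minimum. For a gas, $\rho$ is continuous. For $\delta>0$ the functions
$(\rho_i-\delta)_+$ therefore have disjoint compact supports. We move only these
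parts, and put
$$\rho^{a,\delta}=\min(\rho,\delta)+\beta^a,\qquad
\beta^a=\sum_i(\rho_i-\delta)_+(\cdot-a_i).$$
For $0\leq s\leq\delta$ and $\beta\geq0$, convexity gives
$A(s+\beta)\leq A(s)+A(\delta+\beta)-A(\delta)$, with equality if $s=\delta$ or
$\beta=0$. For small $a$ the integral of $A(\delta+\beta^a)-A(\delta)$ does not
depend on $a$. It follows that $\int A(\rho^{a,\delta})\leq\int A(\rho)$.

Thus the function obtained from $\mathcal V$ by replacing $\rho^a$ with
$\rho^{a,\delta}$ has a local minimum at $(0,\mathbf 1)$. As $\delta\to0$ these
functions converge to $\mathcal V$ in $C^2$ on a fixed neighbourhood of that
point, and the result follows.
\end{proof}

\begin{thm}\label{components}
For a stable figure of equilibrium $D$ has at most two components. If it has two,
then $I_\orb>\frac23I$.
\end{thm}

\begin{proof}
Let $\mathcal Q(a)$ be the Hessian of $\mathcal V(\cdot,\mathbf 1)$ at $0$. If
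$\sum m_ia_i=0$, then
$I(\rho^a)=I+2\sum m_ic_i\cdot a_i+\sum m_i|a_i^\perp|^2$, and so
$$\mathcal Q(a)=\sum_{i<j}d_0^2W_{ij}(a_i-a_j,a_i-a_j)-\omega^2\sum m_i|a_i^\perp|^2
+\frac{4\omega^2}I\Big(\sum m_ic_i\cdot a_i\Big)^2 .$$
Take $\phi\in\R^k$ with $\sum m_i\phi_i=0$ and $\sum m_i\phi_i^2=1$, and write
$\phi e_l$ for the displacement $a_i=\phi_ie_l$. On summing over $l=1,2,3$ the
gravitational terms cancel, by Lemma \ref{touching}:
\begin{equation}\label{trace}
\sum_{l=1}^3\mathcal Q(\phi e_l)=-2\omega^2+\frac{4\omega^2}I
\Big|\sum m_i\phi_ic_i\Big|^2 .
\end{equation}
Now sum over an orthonormal basis of the $(k-1)$-dimensional space
$\sum m_i\phi_i=0$. Since $\mathcal Q\geq0$ and $\sum m_ic_i=0$, we get
$(k-1)I\leq2I_\orb<2I$. Hence $k=2$ and $I_\orb>0$. If $D$ had three or more
components, we could have grouped them with $k=3$.

For the second statement, note that $\phi$ is now unique up to sign. Choose the
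$x_1$-axis along the line of centres, so that
$\sum m_i\phi_ic_i=\sqrt{I_\orb}\,e_1$, and let $K=\int\rho\,(x_1^2-x_3^2)<I$.
Apply the displacement $s\phi e_3$ and then a rotation by an angle $\theta$ about
the $x_2$-axis. With a suitable orientation, $I$ changes by
$-K\theta^2+2\sqrt{I_\orb}\,s\theta$ up to terms of third order. Lemma
\ref{touching} gives
$$\mathcal Q(\phi e_3)\,s^2-2\omega^2\sqrt{I_\orb}\,s\theta+\omega^2K\theta^2\geq0$$
for all $s,\theta$. Therefore $K>0$ and
$\mathcal Q(\phi e_3)\geq\omega^2I_\orb/K$. Substituting in \eqref{trace},
\begin{equation}\label{darwin}
\frac{4I_\orb}I\geq2+\frac{I_\orb}K>2+\frac{I_\orb}I ,
\end{equation}
which finishes the proof.
\end{proof}

\begin{cor}
For the binary stars of Theorem \ref{mccann}, the set $\{\rho>0\}$ and its closure
have exactly two components.
\end{cor}

We now treat rings. They satisfy one more virial identity than other figures,
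because the pressure vanishes on the axis. It forces a lower bound on the kinetic
energy, which holds whether or not the figure is stable.

\begin{prop}\label{ring}
If $\rho$ is an axisymmetric figure of equilibrium and $D$ does not meet the axis,
then, with $q=I_3/I_1$,
\begin{equation}\label{ringbound}
\Big(\frac T\Pi\Big)^5\geq\frac{3125}{1728\,(2+q)^3(1+1.54\,q)^2}.
\end{equation}
\end{prop}

For the proof we need an estimate for two integrals. For $0<\eta<1$ define
$$F(\eta)=\frac1{2\pi}\int_0^{2\pi}\frac{d\vartheta}{(1-\eta\cos\vartheta)^{3/2}},
\qquad
G(\eta)=\frac1{2\pi\eta}\int_0^{2\pi}
\frac{\cos\vartheta\,d\vartheta}{(1-\eta\cos\vartheta)^{3/2}} .$$

\begin{lemma}\label{series}
We have $1\leq F\leq(1-\eta^2)^{-1}$ and $F-G\geq\frac14$.
\end{lemma}

\begin{proof}
The binomial series gives
$$F=\sum_{j\geq0}f_j\eta^{2j},\qquad G=\sum_{j\geq0}\frac{4j+3}{4j+4}f_j\eta^{2j},
\qquad f_0=1,\quad\frac{f_{j+1}}{f_j}=\frac{(4j+3)(4j+5)}{(4j+4)^2}.$$
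In particular $0<f_j\leq1$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ring}]
On a horizontal half-line issuing from the axis, the pressure vanishes at both
ends of each interval where $u>0$. Hence $\int_0^\infty\rho\,\partial_r\Psi\,dr=0$.
Integrating over all such half-lines,
\begin{equation}\label{ringvirial}
\omega^2M=-\int\rho\,\frac{\partial_r\Phi}r\,dx
=\iint\rho(x)\rho(x')\,\frac{r-r'\cos\vartheta}{r\,|x-x'|^3}\,dx\,dx' ,
\end{equation}
where $\vartheta$ is the angle between $x^\perp$ and $x'^\perp$. The kernel is
bounded in modulus by $r^{-1}|x-x'|^{-2}$, so the integral converges absolutely.

Let $\EE$ denote the mean with respect to $M^{-2}\rho(x)\rho(x')\,dx\,dx'$, and put
$$S=r^2+r'^2+(x_3-x_3')^2,\qquad\tau=\frac{(x_3-x_3')^2}S,\qquad
\eta=\frac{2rr'}S,\qquad\sigma=\tau F(\eta).$$
Then $|x-x'|^2=S(1-\eta\cos\vartheta)$ and $\eta\leq1-\tau$. By Lemma \ref{series},
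\begin{equation}\label{sigma}
\tau\leq\sigma\leq\frac1{2-\tau}\leq\frac{1+\tau}2
\end{equation}
almost everywhere. Symmetrizing \eqref{ringvirial} in $x,x'$ replaces
$(r-r'\cos\vartheta)/r$ by $1-(1-\tau)\eta^{-1}\cos\vartheta$. By axisymmetry we
may average over $\vartheta$, both there and in the definition of $\Pi$. We find
$$T=\frac{IM}2\,\EE\big[S^{-3/2}\big(\sigma+(1-\tau)(F-G)\big)\big],\qquad
\Pi=\frac{M^2}2\,\EE\big[S^{-1/2}\sigma\big].$$
The quotient of these two expressions is invariant under dilations, so we measure
lengths in units of $\sqrt{I/M}$. Then
\begin{equation}\label{moments}
\EE[(1-\tau)S]=2,\qquad\EE[\tau S]=q .
\end{equation}
Put $\nu=\sigma-\tau/4$ and $X=\EE[\nu S^{-3/2}]$. As $F-G\geq\frac14$, the
positive number $X$ is finite and
\begin{equation}\label{quotient}
\frac T\Pi\geq\frac{\frac14\EE[S^{-3/2}]+X}{\EE[\sigma S^{-1/2}]} .
\end{equation}

For the numerator, Jensen's inequality gives $\EE[S^{-3/2}]\geq(2+q)^{-3/2}$. The
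inequality of arithmetic and geometric means, $(Y+X)^5\geq5^5(Y/2)^2(X/3)^3$, then
yields
\begin{equation}\label{numerator}
\Big(\tfrac14\EE[S^{-3/2}]+X\Big)^5\geq\frac{3125\,X^3}{1728\,(2+q)^3}.
\end{equation}

For the denominator, let $\alpha=\sigma^{5/2}\nu^{-3/2}$. For fixed $\tau$ this is
increasing in $\sigma\geq\tau$, so \eqref{sigma} gives
$\alpha\leq\sqrt2\,(1+\tau)^{5/2}(2+\tau)^{-3/2}$. The right-hand side is convex in
$\tau$, because $(s,t)\mapsto t(s/t)^{5/2}$ is convex. It equals $\frac12$ at
$\tau=0$ and $8/3^{3/2}<1.54$ at $\tau=1$. Hence
$\alpha\leq\frac12(1-\tau)+1.54\,\tau$, and $\EE[\alpha S]\leq1+1.54\,q$ by
\eqref{moments}. Since
$\sigma S^{-1/2}=(\nu S^{-3/2})^{3/5}(\alpha S)^{2/5}$, H\"older's inequality gives
\begin{equation}\label{denominator}
\EE[\sigma S^{-1/2}]^5\leq X^3(1+1.54\,q)^2 .
\end{equation}
Substituting \eqref{numerator} and \eqref{denominator} in \eqref{quotient} proves
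\eqref{ringbound}.
\end{proof}

\begin{thm}[Stable axisymmetric figures]\label{ball}
If an axisymmetric figure of equilibrium is stable, then $D$ contains the origin
and is homeomorphic to an open ball, and $T/|W|<2/13$. In particular no ring is
stable, whatever its thickness and equation of state, and neither is any
axisymmetric system of rings, with or without a central body.
\end{thm}

\begin{proof}
The bound on $T/|W|$ is part of Theorem \ref{main}. Every component of $D$ is
axisymmetric, so if there were two we would have $I_\orb=0$. By Theorem
\ref{components}, $D$ is connected.

Suppose that $D$ does not meet the axis. Then \eqref{axi} and \eqref{ringbound}
imply that
$$h(q):=(2+q)^3(1+1.54\,q)^2\Big(\frac{2-2q}{3-2q}\Big)^5\geq\frac{3125}{1728}>1.8$$
for some $q\in(0,1)$. The logarithmic derivative
$$\frac{h'(q)}{h(q)}=\frac3{2+q}+\frac{3.08}{1+1.54\,q}-\frac5{(1-q)(3-2q)}$$
is decreasing on $(0,1)$. It lies between $0$ and $0.11$ at $q=1/3$, and it is
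negative at $q=2/5$. So the maximum of $h$ is attained in $[1/3,2/5]$. Since
$$h(1/3)=\Big(\frac73\Big)^3\Big(\frac{227}{150}\Big)^2\Big(\frac47\Big)^5<1.773,$$
this maximum is less than $1.773\exp(0.11/15)<1.79$, a contradiction.

The set $D_0$ of Lemma \ref{symmetry} is thus bounded, open, connected and
rotation invariant, and it contains the origin. It is therefore a disc, and
$x\mapsto(x^\perp,x_3/H(x^\perp))$ is a homeomorphism from $D$ onto
$D_0\times(-1,1)$.
\end{proof}

\section{Some remarks on the instability results}

\paragraph{\bf Nature of the instability.}$\quad$\\
For a figure excluded by our theorems, there are arbitrarily close states with the
same angular momentum and less energy. We make no claim about growing modes of the
Euler equations. Secular instability does not imply their existence, as the
Maclaurin spheroids with $0.8127<e<0.9529$ show for ellipsoidal perturbations
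\cite{Chandra}. The deformations that we use break axisymmetry, so there is no
conflict with results on axisymmetric perturbations such as \cite{LuSm,LiWa}.

We have treated uniform rotation, which is the only rotation law compatible with a
local minimum of the energy at fixed angular momentum \cite{McCann}. The
differentially rotating stars of \cite{OsBo} and the stellar systems of
\cite{OsPe} are not covered.

\medskip
\paragraph{\bf Relation to earlier methods.}$\quad$\\
Affine deformations are the basis of the tensor virial method \cite{Chandra,TaOs},
and the condition $\HH(B_\times)\geq0$ is the familiar test for the bar mode. It
contains a fourth moment of the form \eqref{bracket}, which has to be computed for
each model. The new step in Theorem \ref{main} is the elimination of this moment by
means of the internal block.

Moeckel \cite{Moeckel} proved that a relative equilibrium of three or more disjoint
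rigid bodies never minimizes the energy at fixed angular momentum. The count in
Theorem \ref{components} is the fluid counterpart of his theorem, and for
components at positive distance it is essentially his result. The cancellation in
\eqref{trace} is the one behind Earnshaw's theorem. What is added here is the
treatment of components which touch or accumulate, and the bound on $I_\orb$. For
two spherical bodies one has $K=I_\orb$, and \eqref{darwin} reduces to Darwin's
criterion $I_\orb\geq3(I-I_\orb)$ \cite{Darwin}.

\medskip
\paragraph{\bf Questions left open.}$\quad$\\
The bound \eqref{axi} in terms of $q$ is attained at the Jacobi bifurcation, but we
do not know whether $2/13$ can be replaced by the Maclaurin value $0.1375\ldots$ for
all fluids. Proposition \ref{ring} uses axisymmetry, and our methods do not decide
whether the components of a stable figure without symmetry are always simply
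connected.

\end{document}
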